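\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amsthm,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem \ref{thm:smooth}}
\newtheorem*{thmB}{Theorem \ref{thm:sharp}}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}\newcommand{\cY}{\mathcal Y}
\newcommand{\E}{\mathbb E}\newcommand{\bP}{\mathbb P}\newcommand{\R}{\mathbb R}
\newcommand{\be}{\mathbf e}\newcommand{\Cd}{\mathcal C_{\tilde d}}
\newcommand{\scp}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Smooth response for H\"older observables of dissipative SPDEs\\ beyond the range of the noise}
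\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study how stationary averages of H\"older observables depend on the mean forcing in the 2D stochastic Navier--Stokes equations and the two--layer quasi--geostrophic model. For such observables, linear response was known only for perturbations in the range of the noise covariance. We prove response of all orders, for every H\"older exponent, in directions that the noise does not excite. For Gevrey data it suffices that the Fourier coefficients of the perturbation decay faster than $e^{-A|k|\log|k|}$ for every $A$. The noise may have rank four, and exponential mixing is needed only for the unperturbed system. The decay condition is optimal up to the logarithm: if the data are analytic and the perturbation is not, then for each $\alpha<1$ some $\alpha$--H\"older observable has a response which is no better than $\alpha$--H\"older.
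\end{abstract}

\section{Introduction}
This paper concerns the response of a randomly forced fluid to a change in its mean forcing. Let $\mu_f$ be the invariant measure for the forcing $f$ and let $\varphi$ be an observable. One speaks of \emph{linear response} if $\scp{\varphi,\mu_f}=\int\varphi\,d\mu_f$ is differentiable in $f$, and of \emph{fractional response} if it is H\"older continuous. We are interested in the case where $\varphi$ is not differentiable and $f$ moves in a direction in which there is no noise.

For nondegenerate diffusions in finite dimensions one can differentiate the invariant density, so that the regularity of $\varphi$ plays no role; see \cite{DFGJN} for a recent account. This route is not available for SPDEs with degenerate noise. Hairer and Majda \cite{HMa} gave a framework for linear response of $C^1$ observables, built on spectral gaps such as that of \cite{HM08}. There the derivative falls on the observable. Carigi, Kuna and Br\"ocker \cite{CKB} treated a space $\Cd$ of locally $\alpha$--H\"older observables, for the 2D Navier--Stokes equations and the two--layer quasi--geostrophic (2LQG) model. They move the derivative onto the noise by Girsanov's theorem, and so the perturbation has to lie in the range of the noise covariance $Q$ \cite[Theorems 3.5, 4.1, 5.4]{CKB}. In all other directions they obtain $\alpha$--H\"older dependence. For a noise of finite rank, this gives linear response in finitely many directions only. We know of no later published result that removes the range condition for H\"older observables.

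We show that the range condition can be replaced by a condition on the spatial regularity of the perturbation, and we locate the required regularity up to a logarithm.

\subsection{Overview of the results}
We work with the vorticity in $\cH=L^2$. The space $\cO_\alpha$ consists of the locally $\alpha$--H\"older functions on $\cH$ whose size and H\"older constant grow at most like $e^{\eta|x|^2}$, for a fixed small $\eta$. It contains $\Cd$ when $\alpha$ is small. Perturbations are taken from a Banach space $\cB$ of one of three kinds:
\begin{itemize}
\item trigonometric polynomials of any given degree, if $f$ and the noise are smooth;
\item functions with $|\hat h_k|\le Ce^{-\varpi(k)}$, where $\varpi(k)/(|k|\log|k|)\to\infty$, if $f$ and the noise are Gevrey regular;
\item the range of $Q^{1/2}$, with no further regularity.
\end{itemize}
In the first two cases we use a bracket condition. It holds in both models once the noise acts on the wave vectors $\pm(1,0)$ and $\pm(1,1)$. In the 2LQG model, noise and forcing act on the top layer, as in \cite{CKB}.

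\begin{thmA}
Suppose the system with forcing $f$ is exponentially mixing, and let $\alpha\in(0,1)$. Then $h\mapsto\mu_{f+h}$, as a map from $\cB$ to the dual of $\cO_\alpha$, has a Taylor expansion of every order at $h=0$. If the mixing is uniform near $f$, the map is $C^\infty$ near $0$.
\end{thmA}

It is natural to ask for the same conclusion for every smooth perturbation. This is false.

\begin{thmB}
Suppose $f$ and the noise are real analytic and $g\in\cH$ is not. For every $\alpha\in(0,1)$ there is a bounded observable $\varphi$, $\alpha$--H\"older in the energy norm, such that $a\mapsto\scp{\varphi,\mu_{f+ag}}$ is not $\alpha'$--H\"older at $0$ for any $\alpha'>\alpha$.
\end{thmB}

For example, let the data be analytic and $|\hat g_k|=e^{-|k|^p}$. If $p>1$, all H\"older observables respond smoothly. If $p<1$, the fractional exponent of \cite{CKB} cannot be improved. We do not settle the case of analytic $g$ whose coefficients decay too slowly for Theorem~\ref{thm:smooth}, nor that of a forcing on the bottom layer of the 2LQG model. Mixing is an input, which we take from \cite{HM08,BKS,CBK,CKB}.

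The main tool is an approximate Girsanov formula (Section~\ref{sec:general}). Over a short time, a forcing in a bracket direction can be replaced by a weight on the noise. For a given accuracy $\varepsilon$, the weight can be made smaller than any prescribed power of $1/\varepsilon$. Section~\ref{sec:spde} deduces the two theorems, and Sections~\ref{sec:NS} and~\ref{sec:QG} apply them.

Several ingredients are borrowed. Weights built from the Gram matrix of iterated integrals go back to Kusuoka and Stroock \cite{KS,Ku}. Integration by parts with a small residual is the central idea of Hairer and Mattingly \cite{HM06}, and the bracket computation is that of \cite{EM,HM06}. The analytic smoothing estimate is of the type found in \cite{FT,Ma}. The passage from polynomial approximation to smoothness follows Campanato \cite{Ca}. To reach the threshold $|k|\log|k|$, we invert the Gram matrix only on the small subspace that the equation sees at the current state, and we track the dependence on the order of the expansion.

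\section{General methodology}\label{sec:general}
Let $E$ be a Euclidean space, let $W^1,\dots,W^d$ be independent Brownian motions, and put $W^0_t=t$. For $h\in E$ let $X^h$ solve
\begin{equation}\label{eq:sde}
dX=(F(X)+h)\,dt+\sum_{i=1}^d\sigma_i\,dW^i,\qquad X_0=x .
\end{equation}
For a polynomial vector field $V$, let $\tn V$ be the sum of the norms of the symmetric multilinear maps that form its homogeneous parts.

\paragraph{Assumption R} The field $F$ is a polynomial of degree at most two. The number $R\ge2$ bounds $\dim E$, $d$, all $|\sigma_i|$, $\tn F$ and $\sup_z(F(z),z)$.

\medskip
We also fix integers $2\le\ell\le M\le R$. In this section, constants $C$ depend only on the orders of the moments and derivatives involved.

\subsection{Brackets and iterated integrals}
Let $\cT$ be the free associative algebra on $e_0,\dots,e_d$, with the basis $e_w$ indexed by words. Write $|\cdot|_1$ for the $\ell^1$ norm of the coefficients. The length of an element is the largest length of a word occurring in it.

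Put $V_0=F$, $V_i=\sigma_i$ and $[V,V']=DV'\,V-DV\,V'$. For $y=(y_1,\dots,y_d)\in\cT^d$ with $y_i=\sum_wy_{w,i}e_w$, set
\[
V_y=\sum_{w,i}y_{w,i}\,[V_{w_1},[V_{w_2},\dots[V_{w_k},V_i]\dots]],\qquad w=w_1\cdots w_k.
\]
Let $\lambda(y)\in\cT$ be the same expression with $e_j$ in place of $V_j$ and with commutators as brackets. Let $\epsilon_i$ be the $i$-th unit vector of $\cT^d$, so that $V_{\epsilon_i}=V_i$. The definition and the Jacobi identity give
\begin{equation}\label{eq:rep}
V_{e_jy}=[V_j,V_y],\qquad V_{\lambda(y)y'}=[V_y,V_{y'}].
\end{equation}
If $y$ has length less than $\ell$, then $\lambda(y)$ has length at most $\ell$, has no constant term, and satisfies $|\lambda(y)|_1\le2^\ell|y|_1$.

Let $\cA$ be the quotient of $\cT$ by the words of length at least $M$. We identify it with the span of the shorter words, write $\pi$ for the truncation, and declare the words orthonormal. Since $\dim\cA^d\le R^{CM}$, the norms $|\cdot|$ and $|\cdot|_1$ agree up to a factor $R^{CM}$. The solution of
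\[
dI_t=\sum_{j=0}^dI_te_j\,dW^j_t,\qquad I_0=1,
\]
in $\cA$ has the iterated It\^o integrals as its coordinates. For $p\in\cA^d$ put
\[
Y(p)=\sum_{i=1}^d\int_0^1\scp{p_i,I_s}^2\,ds .
\]

\begin{lemma}\label{lem:gram}
Let $S\subset\cA^d$ be a subspace with $1\le\dim S\le R$, and let $Y_S$ be the minimum of $Y$ on its unit sphere. Then $\E\,Y_S^{-q}\le R^{CM}$ for every $q\ge1$, with $C=C(q)$.
\end{lemma}

\begin{proof}
\emph{Step 1: a single vector.} Let $w$ consist of nonzero letters $i_1,\dots,i_k$, with blocks of $n_0,\dots,n_k$ zeros before, between and after them. The corresponding coordinate of $I_s$ is
\[
\int_{0<t_1<\dots<t_k<s}\ \prod_{j=0}^k\frac{u_j^{n_j}}{n_j!}\;dW^{i_1}_{t_1}\cdots dW^{i_k}_{t_k},
\]
where $u_0,\dots,u_k$ are the lengths of the intervals into which the $t_j$ cut $[0,s]$. By the It\^o isometry, $\E Y(p)$ is the sum, over $i$ and $(i_1,\dots,i_k)$, of the integrals of $(\sum_np_{w,i}u^n/n!)^2$ over $\{u\ge0,\ \sum u_j\le1\}$. This simplex contains $[0,1/M]^{k+1}$.

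A polynomial of degree less than $M$ in at most $M$ variables is a combination of at most $4^M$ products of normalised Legendre polynomials on the unit cube. The coefficients of each product have $\ell^1$ norm at most $C^M$. So the coefficient vector of the polynomial is bounded by $C^M$ times its $L^2$ norm on the unit cube. Rescaling the cube and using $M\le R$ gives $\E Y(p)\ge R^{-CM}|p|^2$.

The Carbery--Wright inequality \cite[Theorem 8]{CW} states that a nonzero polynomial $Y$ of degree at most $D$ in independent standard Gaussians satisfies $\bP(|Y|\le t\|Y\|_{L^2})\le CDt^{1/D}$. It extends by approximation to the sum of the Wiener chaoses of order at most $D$, as in \cite{NP}. With $D=2M$ we obtain
\begin{equation}\label{eq:small}
\bP\big(Y(p)\ge R^{-C_1M}|p|^2\big)\ge\tfrac12 .
\end{equation}

\emph{Step 2: independent trials.} Put $\Xi=\sup_{t\le1}\max(|I_t|_1,|I_t^{-1}|_1)$. Both $I$ and $I^{-1}$ solve linear equations that are triangular in the word length. Induction on the length and the Burkholder--Davis--Gundy inequality give $\|\Xi\|_{L^q}\le R^{CM}$. Left multiplication by $z\in\cA$ has norm at most $|z|_1$.

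Let $|p|=1$ and cut $[0,1]$ into $m$ equal intervals. On the interval starting at $t$ we have $I_{t+s}=I_tI'_s$, where $I'$ is a copy of $I$ independent of the past. By Brownian scaling, the contribution of this interval to $Y(p)$ has the conditional law of $m^{-1}Y(p')$. Here $p'$ is determined by the past and $|p'|\ge m^{-M}/|I_t^{-1}|_1$. Applying \eqref{eq:small} on each interval in turn,
\[
\bP\big(Y(p)<m^{-2M-1}R^{-C_1M}\Xi^{-2}\big)\le2^{-m}.
\]
If $m\ge R^{C_1}$ and $\Xi\le m^M$, the threshold is at least $m^{-6M}$.

\emph{Step 3: a net.} The function $Y^{1/2}$ is a seminorm bounded by $\Xi|\cdot|$. The unit sphere of $S$ has a net of mesh $m^{-4M}/2$ with at most $(5m^{4M})^R$ points. Therefore
\[
\bP\big(Y_S<m^{-6M}/4\big)\le\bP(\Xi>m^M)+(5m^{4M})^R2^{-m}\le m^{-14qM}
\]
for all $m\ge R^{C}$, if $C=C(q)$ is large. Summing over $m$ proves the lemma.
\end{proof}

\subsection{An approximate Girsanov formula}
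\begin{proposition}\label{prop:local}
For every $n\ge1$ there is $C_n\ge1$ with the following property. Let Assumption~R hold, $0<\delta\le R^{-4}$ and $|x|\le R$. For $y\in\cT^d$ of length less than $\ell$ put
\[
\kappa=R^{C_nM}\delta^{-\ell}|y|_1 .
\]
There are centred random variables $H_k(x,y)$, $1\le k<n$, depending on $W|_{[0,\delta]}$, which are Borel in $x$, are homogeneous polynomials of degree $k$ in $y$, and satisfy $\|H_k\|_{L^2}\le\kappa^k$. If $\kappa\le1$ and $V_y$ is a constant $h$ with $|h|\le R$, then
\begin{equation}\label{eq:local}
\Big|\E\,\psi(X^h_\delta)-\E\Big[\psi(X^0_\delta)\Big(1+\sum_{k=1}^{n-1}H_k\Big)\Big]\Big|
\le\kappa^n\|\psi\|_\infty+R^{C_nM}\delta^{M/2}\sup_{0\le a\le1}\|\Psi(X^{ah}_\delta)\|_{L^4}
\end{equation}
for all bounded, locally Lipschitz $\psi$ and all continuous $\Psi$ with $|D\psi|\le\Psi$ a.e.
\end{proposition}

The point is that $\delta$ enters the weights with the power $-\ell$, but the error with the much larger power $M/2$.

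\begin{proof}
\emph{Step 1: rescaling.} Rescale $[0,\delta]$ to $[0,1]$, so that from now on $V_0=\delta F$ and $V_i=\sqrt\delta\sigma_i$. Then $\delta h=V_{\tilde y}$, where $\tilde y$ is obtained by rescaling the coordinates of $y$ and $|\tilde y|_1\le\delta^{-\ell}|y|_1$. We write $y$ for $\tilde y$. As $\kappa\le1$, we may assume $|\lambda(y)|_1\le R^{-C'M}$ for any fixed $C'$, by enlarging $C_n$.

Let $X=X^a$ be the solution with drift $V_0+aV_y$, where $a\in[0,1]$, and let $J_t$ be its Jacobian. It\^o's formula for $(1+|X|^2)^{1/2}$ gives $\sup_{t\le1}|X_t|\le R+2+\xi$, where $\xi\ge0$ and $\bP(\xi>u)\le e^{-u^2/2}$. Hence $\|DV_0(X_t)\|\le2+\xi$, and the moments of $\sup_t\|J_t^{\pm1}\|$ are bounded by constants. By the usual truncation of $F$, the variable $X_1$ is differentiable in $a$ and in the sense of Malliavin, with derivatives in every $L^q$. Setting $\Gamma_t(y')=J_t^{-1}V_{y'}(X_t)$, we have
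\begin{equation}\label{eq:der}
\partial_aX_1=J_1\int_0^1\Gamma_s(y)\,ds,\qquad \mathrm D^i_sX_1=J_1\Gamma_s(\epsilon_i).
\end{equation}

\emph{Step 2: expansion of $\Gamma$.} Put $\theta_0=e_0+a\lambda(y)+\frac12\sum_{i\ge1}e_i^2$, and $\theta_i=e_i$ for $i\ge1$. By It\^o's formula and \eqref{eq:rep},
\[
d\Gamma_t(y')=\sum_{j=0}^d\Gamma_t(\theta_jy')\,dW^j_t .
\]
We have $\tn{[V,V']}\le(\deg V+\deg V')\tn V\,\tn{V'}$. A bracket whose word has length $k$ has degree at most $k$ and carries a factor at most $\delta^{(k+1)/2}$. Together with Step~1 this gives
\begin{equation}\label{eq:long}
\|\Gamma_t(e_w\epsilon_i)\|_{L^8}\le R^{CM}\delta^{M/2}\qquad\text{if }M\le|w|\le2M .
\end{equation}
Let $\Theta_a$ be the algebra endomorphism of $\cA$ that sends $e_j$ to $\theta_j$, and put $Z_t=\Theta_aI_t$. Then $dZ=\sum_jZ\theta_j\,dW^j$. For $y'\in\cA^d$ let $u_t(y')=\Gamma_t(y')-V_{Z_ty'}(x)$, the product being taken in $\cA$. Then $u_0=0$ and
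\[
du_t(y')=\sum_{j=0}^d\big[u_t(\pi\theta_jy')+\Gamma_t((1-\pi)\theta_jy')\big]\,dW^j_t .
\]
Let $m_k$ be the supremum of $\|u_t(e_w\epsilon_i)\|_{L^8}$ over $t\le1$, $i$ and $k\le|w|<M$, with $m_M=0$. Multiplication by $\theta_j$ increases the length of every word, and $|\theta_j|_1\le2+d$. So \eqref{eq:long} gives $m_k\le R^C(m_{k+1}+R^{CM}\delta^{M/2})$, whence
\begin{equation}\label{eq:exp}
\sup_{t\le1}\|u_t(y')\|_{L^8}\le R^{CM}\delta^{M/2}|y'|_1 .
\end{equation}

\emph{Step 3: the control.} Let $S\subset\cA^d$ be the orthogonal complement of the kernel of $y'\mapsto V_{y'}(x)$, and let $\mathsf P$ be the orthogonal projection onto $S$. Then $\dim S\le\dim E\le R$, and $\mathsf P$ is Borel in $x$. Define an operator $\cG$ on $S$ and a process $v$ by
\[
\cG=\sum_{i=1}^d\int_0^1\mathsf PZ_s\epsilon_i\otimes\mathsf PZ_s\epsilon_i\,ds,\qquad
v^i_s=\Big\langle\mathsf PZ_s\epsilon_i,\ \cG^{-1}\mathsf P\!\int_0^1Z_ty\,dt\Big\rangle ,
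\]
with $v=0$ if $S=\{0\}$. For $p\in S$ we have $\scp{p,\cG p}=Y(\Theta_a^*p)$, where $\Theta_a^*$ acts on each component. The inverse of $\Theta_0$ is the endomorphism given by $e_0\mapsto e_0-\frac12\sum e_i^2$, $e_i\mapsto e_i$, and its norm is at most $R^{CM}$. Also $\|\Theta_a-\Theta_0\|\le R^{CM}|\lambda(y)|_1$. Hence $\|\Theta_a^{-1}\|\le R^{CM}$. Lemma~\ref{lem:gram}, applied to $\Theta_a^*S$, shows that $\|\cG^{-1}\|_{L^q}\le R^{CM}$.

Write $\|\cdot\|_{m,q}$ for the Malliavin--Sobolev norms. The coordinates of $Z_s$ are polynomials in $a$ with values in the chaoses of order less than $M$. By hypercontractivity, $\|\partial_a^jZ_s\|_{m,q}\le R^{CM}|y|_1^j$. The product rule and the formula for the derivative of an inverse then give $\|\partial_a^jv\|_{m,q}\le R^{CM}|y|_1^{j+1}$, where $v$ is regarded as $L^2([0,1];\R^d)$--valued.

Let $\mathrm D^*$ be the Skorokhod integral, and define
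\[
G_0=1,\qquad G_{k+1}=\partial_aG_k+\mathrm D^*(G_kv).
\]
The operator $\mathrm D^*$ is bounded from $\|\cdot\|_{m+1,q}$ to $\|\cdot\|_{m,q}$, with constants independent of $d$ \cite[Section 1.5]{Nu}. By induction, $\|\partial_a^jG_k\|_{m,q}\le R^{CM}|y|_1^{j+k}$, and $\E G_k=0$ for $k\ge1$. In particular $\|G_k\|_{L^4}\le\kappa^k$ for $k\le n$, if $C_n$ is large.

The process $v$ is a smooth function of $ay$ applied linearly to $y$. So $H_k:=G_k|_{a=0}/k!$ is a homogeneous polynomial of degree $k$ in $y$. This step does not use that $V_y$ is constant, and it defines $H_k$ for all $y$ by homogeneity.

\emph{Step 4: integration by parts.} By construction, $\mathsf P$ annihilates $\int_0^1(Z_sy-\sum_iv^i_sZ_s\epsilon_i)\,ds$. The corresponding vector field therefore vanishes at $x$. By \eqref{eq:der} and \eqref{eq:exp},
\[
\varrho:=\partial_aX_1-\scp{\mathrm DX_1,v}=J_1\int_0^1\Big(u_s(y)-\sum_iv^i_su_s(\epsilon_i)\Big)ds,\qquad\|\varrho\|_{L^2}\le R^{CM}\delta^{M/2}.
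\]
Let $\psi\in C_c^\infty(E)$ and $\phi_k(a)=\E[\psi(X_1^a)G_k]$. The duality between $\mathrm D$ and $\mathrm D^*$ gives
\[
\phi_k'(a)=\phi_{k+1}(a)+\E[G_k\,D\psi(X^a_1)\varrho].
\]
Integrate this successively for $k=0,\dots,n-1$. Using $|\phi_n|\le\kappa^n\|\psi\|_\infty$ and H\"older's inequality, we obtain \eqref{eq:local}. General $\psi$ are reached by cutting off and mollifying.
\end{proof}

\section{Methodology for SPDEs}\label{sec:spde}
Let $\cH$ be the space of mean--zero $L^2$ functions on $(\R/2\pi\mathbb Z)^2$ with values in $\R^{\mathsf m}$. Write $\|\cdot\|_s$ for the Sobolev norms, $\Pi_N$ for the projection onto the wave vectors $|k|\le N$, and $\Pi_N^\perp=1-\Pi_N$. We consider
\begin{equation}\label{eq:spde}
dX=\big(\nu\Delta X+LX+B(X,X)+f\big)dt+dW,\qquad B(x,x')_j=-\nabla^\perp(Kx)_j\cdot\nabla x'_j .
\end{equation}
Here $\nu>0$ and $f\in\cH$, and $L$ and $K$ are matrix Fourier multipliers with symbols $O(1)$ and $O(|k|^{-2})$. The noise is $W=\sum_i\sigma_iW^i$, where the $\sigma_i$ are finitely or infinitely many mutually orthogonal eigenfunctions of $\Delta$ with $\sum\|\sigma_i\|_0^2<\infty$. Its covariance is $Q$. The Galerkin system of order $N$ is \eqref{eq:sde} on $E=\Pi_N\cH$, with $F=\Pi_N(\nu\Delta+L+B+f)$ and with those $\sigma_i$ that lie in $E$.

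\paragraph{Assumption D} There is an equivalent scalar product $(\cdot,\cdot)$ on $\cH$, with norm $|\cdot|$, for which the $\Pi_N$ are orthogonal and such that, for smooth $x$,
\[
(B(x,x),x)=0,\qquad(\nu\Delta x+Lx,x)\le-c\|x\|_1^2\quad\text{with }c>0.
\]
We assume this throughout. Well--posedness in $C([0,T];\cH)\cap L^2(0,T;H^1)$ and the existence of invariant measures then follow as for the Navier--Stokes equations \cite[Chapter 2]{KuSh}. We write $\cP^f_t$ for the Markov semigroup and $\mu_f$ for any of its invariant probability measures.

\paragraph{Assumption M (at $f$)} There are $C,\gamma>0$ such that
\[
|\cP_t^f\varphi(x)-\scp{\varphi,\mu_f}|\le Ce^{C|x|^2-\gamma t}\qquad(x\in\cH,\ t\ge0)
\]
for all $\varphi$ that are bounded by $1$ and $1$--Lipschitz for $\|\cdot\|_{-1}$.

\paragraph{Assumption B} There are a closed subspace $\cY\subset\cH$, invariant under all $\Pi_j$, and an integer $C_B\ge2$ with the following property. For all $j\ge1$, $N\ge C_Bj$ and $f$, the Galerkin system of order $N$ admits a linear map $h\mapsto y(h)$ on $\Pi_j\cY$ such that $V_{y(h)}=h$, the length of $y(h)$ is less than $C_Bj$, and $|y(h)|_1\le C_B^j|h|$.

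\subsection{A priori estimates}
The following bounds are standard; see \cite{HM06,KuSh} for the Navier--Stokes case.

\begin{lemma}\label{lem:apriori}
There is $\eta>0$, depending only on Assumption~D and the noise, such that the following hold for $0<\eta'\le4\eta$. They hold for \eqref{eq:spde} and its Galerkin systems, uniformly in $N$ and in forcings, possibly time dependent, from a bounded subset of $\cH$.
\begin{enumerate}
\item[(a)] $\exp\big(\eta'(|X_t|^2+c\int_0^t\|X\|_1^2ds-Ct)\big)$ is a supermartingale, and $\E\int_t^{t+1}\|X\|_1^2ds\le C(1+\E|X_t|^2)$.
\item[(b)] $\E e^{\eta'|X_t|^2}\le Ce^{\eta'|x|^2}$ for all $t$, and $\scp{e^{\eta'|\cdot|^2}+\|\cdot\|_1^2,\mu_f}\le C$.
\item[(c)] Let $X,X'$ be driven by the same noise, with forcings that differ by $\zeta\in L^2(0,t;H^{-1})$. For every $\beta>0$,
\[
|X_t-X'_t|^2\le C\exp\Big(C_\beta t+\beta\int_0^t\|X\|_1^2ds\Big)\Big(|x-x'|^2+\int_0^t\|\zeta\|_{-1}^2ds\Big).
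\]
\end{enumerate}
\end{lemma}
\begin{proof}
By Assumption~D, $d|X|^2\le(C-\frac32c\|X\|_1^2)dt+2(X,dW)$. The quadratic variation of the last term is at most $C\|X\|_1^2dt$. This gives (a). It also shows that the generator maps $e^{\eta'|x|^2}$ to a function bounded above by $C-e^{\eta'|x|^2}$, which with (a) gives (b).

For (c) put $w=X-X'$ and use the ordinary $L^2$ product. We have $B(X,X)-B(X',X')=B(w,X)+B(X',w)$, and the second term is orthogonal to $w$. By Ladyzhenskaya's inequality, the first contributes at most
\[
C\|X\|_1\|w\|_0^{3/2}\|w\|_1^{1/2}\le\tfrac\nu2\|w\|_1^2+C\|X\|_1^{4/3}\|w\|_0^2 .
\]
Young's and Gronwall's inequalities finish the proof.
\end{proof}

Let $\omega\colon[0,\infty)\to[0,\infty)$ be concave and nondecreasing with $\omega(0)=0$. Put
\[
\|x\|_\omega^2=\sum_ke^{2\omega(|k|)}|\hat x_k|^2,\qquad\omega_t(u)=\min(\omega(u),tu).
\]
We call the data \emph{$\omega$--regular} if $\|f\|_\omega^2+\sum_i\|\sigma_i\|_\omega^2<\infty$. In that case the stochastic convolution $z_t=\int_0^te^{(t-s)\nu\Delta}dW_s$ satisfies
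\begin{equation}\label{eq:gauss}
\bP\Big(\sup_{t\le T}\|z_t\|_\omega>A\Big)\le C(T+1)e^{-A^2/C},
\end{equation}
by the usual maximal inequality and Gaussian concentration.

\begin{lemma}\label{lem:smooth}
With constants independent of $\omega$, for $0\le s<t\le1$,
\begin{equation}\label{eq:bilin}
\|e^{(t-s)\nu\Delta}B(x,x')\|_{\omega_t}\le C(t-s)^{-3/4}\|x\|_{\omega_s}\|x'\|_{\omega_s},\qquad
\|e^{(t-s)\nu\Delta}x\|_{\omega_t}\le C\|x\|_{\omega_s}.
\end{equation}
Suppose $A\ge1$ bounds $|X_0|$, $\|z_t\|_\omega$ and the $\|\cdot\|_\omega$ norm of the forcing on $[0,t_A]$, where $t_A=c_0A^{-4}$ and $c_0$ is a small constant. Then $\|X_t\|_{\omega_t}\le CA$ for $t\le t_A$.
\end{lemma}
\begin{proof}
The embeddings $H^1\subset L^4$ and $L^{4/3}\subset H^{-1/2}$ give $\|B(x,x')\|_{-3/2}\le C\|x\|_0\|x'\|_0$. The same bound holds when all Fourier coefficients are replaced by their moduli. Since $\omega_s$ is subadditive, it holds with the weight $e^{\omega_s}$ on both sides. Moreover
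\[
\omega_t(u)-\omega_s(u)\le(t-s)u\le C+\tfrac\nu2(t-s)u^2 ,
\]
and \eqref{eq:bilin} follows. Consequently the mild form of \eqref{eq:spde} is a contraction on a ball of radius $CA$ for the norm $\sup_{t\le t_A}\|\cdot\|_{\omega_t}$. By \eqref{eq:bilin} with $\omega=0$, mild solutions bounded in $\cH$ are unique. So the fixed point is $X$.
\end{proof}

\subsection{Observables and mixing}
Put $U(x)=e^{\eta|x|^2}$. For $\alpha\in(0,1)$ let $\cO_\alpha$ be the Banach space with norm
\[
\|\varphi\|_{\cO_\alpha}=\sup_x\frac{|\varphi(x)|}{U(x)}+\sup_{0<|x-x'|\le1}\frac{|\varphi(x)-\varphi(x')|}{|x-x'|^\alpha(U(x)+U(x'))}.
\]
The space $\Cd$ of \cite{CKB} consists of the Lipschitz functions for
\[
\tilde d(x,x')^2=\Big(1\wedge N_0\|x-x'\|^{2\alpha}e^{\alpha\upsilon(\|x\|^2\wedge\|x'\|^2)}\Big)\big(1+\|x\|^2+\|x'\|^2\big).
\]
Here $N_0\ge1$ and $\upsilon>0$ are constants, and $\|\cdot\|$ is the energy norm, which is equivalent to $\|\cdot\|_{-1}$. Since $1\wedge u\le u^{\alpha'/\alpha}$ for $\alpha'\le\alpha$, we have $\Cd\subset\cO_{\alpha'}$ for all small $\alpha'$. Conversely, $\Cd$ contains every bounded function that is $\alpha$--H\"older for $\|\cdot\|_{-1}$.

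We also use the norm
\[
\|\psi\|_*=\|\psi\|_\infty+\sup_{x\ne x'}\frac{|\psi(x)-\psi(x')|}{|x-x'|(U(x)+U(x'))}.
\]
Apply Lemma~\ref{lem:apriori}(a) and (c), once with $X$ and once with $X'$ in the exponent. This gives, also for the Galerkin semigroups,
\begin{equation}\label{eq:growth}
\|\cP_t\psi\|_*\le Ce^{Ct}\|\psi\|_* .
\end{equation}

\begin{lemma}\label{lem:obs}
(a) There is an integer $p=p(\alpha)$ with the following property. For $\|\varphi\|_{\cO_\alpha}\le1$ and $\varepsilon\in(0,1)$ there is a function $\varphi_\varepsilon$ with supremum and Lipschitz constant at most $C\varepsilon^{-p}$, such that $|\varphi-\varphi_\varepsilon|\le C\varepsilon U^2$.

(b) Under Assumption~M there is $\gamma'>0$ such that $|\cP_t^f\psi-\scp{\psi,\mu_f}|\le Ce^{-\gamma't}\|\psi\|_*U^2$.
\end{lemma}
\begin{proof}
(a) Let $e^{\eta A^2}=1/\varepsilon$ and $\chi(x)=\min(1,(A+1-|x|)_+)$. Then $|\varphi-\chi\varphi|\le\varepsilon U^2$, and $\chi\varphi$ is bounded and $\alpha$--H\"older with norm at most $C\varepsilon^{-2}$. Put $\varphi_\varepsilon(x)=\inf_{x'}(\chi\varphi(x')+\varepsilon^{-p}|x-x'|)$. It differs from $\chi\varphi$ by at most $\sup_{u\ge0}(C\varepsilon^{-2}u^\alpha-\varepsilon^{-p}u)$, which is $O(\varepsilon)$ for large $p$.

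(b) Let $\|\psi\|_*=1$ and $t\ge2$, and fix $x$. By Lemma~\ref{lem:apriori} there is $s\in[0,1]$ with $\E\|X_{t-s}\|_1^2\le CU(x)$. Apply (a) with $\alpha=1/2$ to $\psi'=\cP^f_s\psi$, and put $\varphi=\psi'_\varepsilon\circ\Pi_N$. The supremum of $\varphi$ and its Lipschitz constant for $\|\cdot\|_{-1}$ are at most $CN\varepsilon^{-p}$. Also $|\psi'-\varphi|\le C\varepsilon U^2+C\varepsilon^{-p}N^{-1}\|\cdot\|_1$. Hence
\[
|\cP^f_t\psi(x)-\scp{\psi,\mu_f}|\le C(\varepsilon+\varepsilon^{-p}N^{-1})U(x)^2+CN\varepsilon^{-p}\min(1,e^{C|x|^2-\gamma t}).
\]
The minimum is at most $U(x)e^{-\gamma_1t}$ for some $\gamma_1>0$. Take $N=\lceil\varepsilon^{-p-1}\rceil$ and $\varepsilon=e^{-\gamma_1t/(2p+2)}$.
\end{proof}

\subsection{Linear and higher order response}
We consider a Banach space $\cB$ of perturbations in one of three situations.
\begin{itemize}
\item[(P)] Assumption~B holds, the data are $\omega$--regular for $\omega(u)=s\log(1+u)$ and every $s$, and $\cB=\Pi_{j_0}\cY$ for some $j_0$.
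\item[(E)] Assumption~B holds, and the data are $\omega$--regular for $\omega(u)=\tau u^\theta$ with some $\tau>0$ and $\theta\in(0,1]$. The space $\cB$ consists of the $h\in\cY$ with $\|h\|_\cB=\sup_ke^{\varpi(k)}|\hat h_k|<\infty$, where $\varpi\ge0$ and $\varpi(k)/(|k|\log|k|)\to\infty$.
\item[(C)] $\cB$ is the range of $Q^{1/2}$, with $\|\sum c_i\sigma_i\|_\cB^2=\sum c_i^2$.
\end{itemize}
We first extend Proposition~\ref{prop:local} to the SPDE and to long times.

\begin{proposition}\label{prop:girsanov}
Assume (P), (E) or (C), and fix $n,A\ge1$. Let $r$ be small enough and let $T\le A\log(1/r)$ be a positive integer. For $x\in\cH$ there are continuous homogeneous polynomials $\rho_k\colon\cB\to L^2(\Omega)$ of degree $k$, Borel in $x$, with
\begin{equation}\label{eq:rho}
\rho_0=1,\qquad\|\rho_k(h)\|_{L^2}\le2\big(\|h\|_\cB/\sqrt r\big)^k ,
\end{equation}
and with the following property. Let $\rho=\sum_k\rho_k$, and let $X$ solve \eqref{eq:spde} with forcing $f$ and $X_0=x$. Then, as functions of $x$,
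\begin{equation}\label{eq:girsanov}
\big\|\cP_T^{f+h}\psi-\E_x[\psi(X_T)\rho(h)]\big\|_{L^2(\mu_{f+h'})}\le Cr^n\|\psi\|_*
\qquad\text{for }\|h\|_\cB,\|h'\|_\cB\le r .
\end{equation}
\end{proposition}

\begin{proof}
In case (C) take the Girsanov density $\rho(h)=\exp(\sum c_iW^i_T-\frac T2\sum c_i^2)$. The left side of \eqref{eq:girsanov} vanishes, and $\|\rho_k(h)\|_{L^2}=(\sqrt T\|h\|_\cB)^k/\sqrt{k!}$.

Now assume (P) or (E). Let $\|\psi\|_*=1$ and $\Lambda=\log(1/r)$. Call a quantity \emph{negligible} if it is $O(r^k)$ for every $k$. Since $e^{CT}\le r^{-CA}$, multiplication by $e^{CT}$ preserves this property.

\emph{Step 1: parameters.} We use Proposition~\ref{prop:local} at order $n'=2n+2$, with constant $C_*=C_{n'}$. For large $N$, the Galerkin system of order $N$ satisfies Assumption~R with $R=N^4$. Put
\[
M=\Big\lfloor\frac{\Lambda}{8C_*\log R}\Big\rfloor,\qquad\delta=R^{-b},\qquad j=\Big\lfloor\frac{c_1\Lambda}{\log R}\Big\rfloor,\qquad\ell=C_Bj .
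\]
Whenever $M\ge1$, we have $R^{C_*M}\le r^{-1/8}$ and $\delta^{M/2}\le r^{b/(32C_*)}$. We choose $b$, $c_1$ and $N$ in this order.
\begin{itemize}
\item The integer $b\ge4$ is so large that $R^{C_*M}\delta^{M/2}e^{CT}\le r^{n+1}$, with $C$ from \eqref{eq:growth}.
\item The number $c_1>0$ is so small that $\ell\le M$ and $\delta^{-\ell}C_B^j\le r^{-1/16}$.
\item In case (E), $N=\lceil\Lambda^{8/\theta}\rceil$. In case (P), $N=\lceil r^{-c_2}\rceil$, with $c_2>0$ so small that $j\ge j_0$ and $\delta\ge r^{1/8}$ for small $r$.
\end{itemize}
For small $r$ we then have $2\le\ell\le M\le N\le R$ and $T/\delta\le r^{-1/4}$. For $y=y(\Pi_jh)$, the quantity $\kappa$ of Proposition~\ref{prop:local} satisfies
\begin{equation}\label{eq:kappa}
\kappa\le r^{-1/4}\|h\|_\cB .
\end{equation}
Finally, $|\Pi_j^\perp h|$ is negligible. It vanishes in case (P). In case (E) we have $j\log j\ge c'\Lambda$ with a fixed $c'>0$, while $|\Pi_j^\perp h|\le C_{A'}e^{-A'j\log j}$ for every $A'$.

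\emph{Step 2: Galerkin approximation.} Let $x$ have law $\mu_{f+h'}$. Let $X^h$ be the solution with forcing $f+h$, and let $Y^h$ be the Galerkin solution with forcing $\Pi_Nf+\Pi_jh$ started at $\Pi_Nx$. Extend $X^h$ to $[-1,0]$ as a stationary solution with forcing $f+h'$, and start $z$ at time $-1$.

By Lemma~\ref{lem:apriori} and \eqref{eq:gauss}, the bound $|X^h|+2\|z\|_\omega\le\Lambda$ holds on $[-1,T]$ outside an event of probability at most $C(T+1)e^{-\Lambda^2/C}$. This probability is negligible. On the complementary event, Lemma~\ref{lem:smooth} applied on $[t-t_\Lambda,t]$ gives
\[
\sup_{0\le t\le T}|\Pi_N^\perp X^h_t|\le C\Lambda\exp\big(-\min(\omega(N),c_0\Lambda^{-4}N)\big).
\]
This is negligible in case (E). In case (P) it is smaller than any given power of $r$ when $s$ is large.

The process $\Pi_NX^h$ solves the equation of $Y^h$ with the additional forcing
\[
\zeta=\Pi_N\big(B(X^h,X^h)-B(\Pi_NX^h,\Pi_NX^h)+\Pi_j^\perp h\big).
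\]
The estimates $\|B(x,x')\|_{-1}+\|B(x',x)\|_{-1}\le C\|x\|_1|x'|$ give $\|\zeta\|_{-1}\le C\|X^h\|_1|\Pi_N^\perp X^h|+C|\Pi_j^\perp h|$. By Lemma~\ref{lem:apriori}(a) and (c), $\E(|X^h_T-Y^h_T|\wedge1)$ is negligible. Moreover
\[
|\psi(X^h_T)-\psi(Y^h_T)|\le(|X^h_T-Y^h_T|\wedge1)(U(X^h_T)+U(Y^h_T)),
\]
and $U$ has bounded fourth moments. Hence
\begin{equation}\label{eq:galerkin}
\E|\psi(X_T^h)-\psi(Y_T^h)|^2\ \text{ is negligible.}
\end{equation}

\emph{Step 3: the weight.} Write $Y=Y^0$. For $0\le i<T/\delta$ let
\[
H^{(i)}(h)=\sum_{k=1}^{n'-1}H_k\big(Y_{i\delta},y(\Pi_jh)\big),
\]
computed from the noise increments on $[i\delta,(i+1)\delta]$. Set $H^{(i)}=0$ if $|Y_{i\delta}|>R$. Define $\rho(h)=\prod_i(1+H^{(i)}(h))$, and let $\rho_k$ be its homogeneous parts.

Replace $h$ by $wh$, where $w\in\mathbb C$ and $|w|\|h\|_\cB\le\sqrt r$. Conditionally on the past, $H^{(i)}$ is centred and, by \eqref{eq:kappa}, has second moment at most $4\sqrt r$. So every partial product has second moment at most $(1+4\sqrt r)^{T/\delta}\le4$. Cauchy's estimates in $w$ give \eqref{eq:rho}.

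Let $\cS_t$ be the semigroup of $Y^h$, and put $\psi_i=\cS_{T-i\delta}\psi$. Telescoping gives
\[
\E_x\psi(Y^h_T)-\E_x[\psi(Y_T)\rho(h)]=\sum_i\E_x\Big[\prod_{i'<i}(1+H^{(i')})\;D_i(Y_{i\delta})\Big],
\]
where
\[
D_i(Y_{i\delta})=\cS_\delta\psi_{i+1}(Y_{i\delta})-\E\big[\psi_{i+1}(Y_{(i+1)\delta})(1+H^{(i)})\,\big|\,Y_{i\delta}\big].
\]
By \eqref{eq:growth}, $|D\psi_{i+1}|\le Ce^{CT}U$ almost everywhere. On the ball of radius $R$, Proposition~\ref{prop:local}, Step~1 and Lemma~\ref{lem:apriori}(b) give
\[
|D_i|\le r^{3n'/4}+Cr^{n+1}U .
\]
Outside the ball $|D_i|\le2$, and $\bP(|Y_{i\delta}|>R)$ is negligible. By the Cauchy--Schwarz inequality, each term of the sum is $O(r^{n+1})$ in $L^2(\mu_{f+h'})$. There are at most $r^{-1/4}$ terms. Finally, \eqref{eq:galerkin} lets us replace $Y^h$ by $X^h$ and $Y$ by $X$, since $\|\rho(h)\|_{L^2}\le2$.
\end{proof}

\begin{theorem}\label{thm:smooth}
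Suppose that Assumption~D holds, that Assumption~M holds at $f$, and that one of (P), (E), (C) holds. Let $\alpha\in(0,1)$. There are continuous homogeneous polynomials $\cR_k\colon\cB\to\cO_\alpha^*$ of degree $k$ with the following property. For every $n$, all small $h\in\cB$, every invariant measure $\mu_{f+h}$ and all $\varphi\in\cO_\alpha$,
\begin{equation}\label{eq:taylor}
\Big|\scp{\varphi,\mu_{f+h}}-\scp{\varphi,\mu_f}-\sum_{k=1}^n\cR_k(h)\varphi\Big|\le C_{n,\alpha}\|h\|_\cB^{n+1}\|\varphi\|_{\cO_\alpha}.
\end{equation}
If Assumption~M holds with the same constants at all $f+h$ with $\|h\|_\cB$ small, then $h\mapsto\mu_{f+h}\in\cO_\alpha^*$ is $C^\infty$ near $0$.
\end{theorem}

In particular, let $f(a)=f+h(a)$, where $h$ is a curve in $\cB$ that vanishes and is differentiable at $a_0$. Then $a\mapsto\scp{\varphi,\mu_{f(a)}}$ is differentiable at $a_0$, with derivative $\cR_1(h'(a_0))\varphi$.

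\begin{proof}
Let $r$ be small, $\|h\|_\cB\le r$ and $\Lambda=\log(1/r)$. Write $\cP=\cP^f$ and $\cP'=\cP^{f+h}$. Let $\mathbf E$ denote expectation for the unperturbed process with initial law $\mu_f$.

\emph{Step 1: an approximate formula for $\mu_{f+h}$.} Fix $n$. We claim that there is an integer $T=O(\Lambda)$, independent of $h$, such that
\begin{equation}\label{eq:stationary}
\big|\scp{\psi_0,\mu_{f+h}}-\mathbf E[\psi_0(X_T)\rho(h)]\big|\le Cr^n\qquad\text{if }\|\psi_0\|_*\le1 .
\end{equation}
Here $\rho$ comes from Proposition~\ref{prop:girsanov}, used with parameters $n_1\ge n$ and $A$ that are chosen below. The difficulty is that we have not assumed $\cP'$ to be mixing.

For a function $\psi$ put $\bar\psi=\scp{\psi,\mu_f}$ and $s(\psi)=\|\psi-\bar\psi\|_{L^2(\mu_f)}$. By \eqref{eq:rho}, $\|\rho(h)-1\|_{L^2}\le4\sqrt r$. Apply \eqref{eq:girsanov} to $\psi-\bar\psi$. Then apply Lemma~\ref{lem:obs}(b) to $\psi$ and to $(\psi-\bar\psi)^2$. For $h'\in\{0,h\}$ and integers $t\le A\Lambda$ this gives
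\begin{align}
\|\cP'_t\psi-\bar\psi\|_{L^2(\mu_{f+h'})}
&\le\|\cP_t\psi-\bar\psi\|_{L^2(\mu_{f+h'})}+4\sqrt r\,\scp{\cP_t(\psi-\bar\psi)^2,\mu_{f+h'}}^{1/2}+Cr^{n_1}\|\psi\|_*\notag\\
&\le4\sqrt r\,s(\psi)+C\big(e^{-\gamma't/2}+r^{n_1}\big)\|\psi\|_* .\label{eq:contract}
\end{align}
Define $\psi_i=\cP'_{T_i}\psi_{i-1}$ for $1\le i\le2n+1$, where $T_i=A_i\lceil\Lambda\rceil$. By \eqref{eq:growth}, the integers $A_i$ can be chosen one after another, independently of $r$, $h$ and $\psi_0$, so that $e^{-\gamma'T_i/2}\|\psi_{i-1}\|_*\le Cr^n$. Put $T=\sum T_i$ and $A=2\sum A_i$. Then choose $n_1$ so that $r^{n_1}\|\psi_i\|_*\le Cr^n$ for all $i$.

With $h'=0$, \eqref{eq:contract} yields $s(\psi_i)\le4\sqrt r\,s(\psi_{i-1})+Cr^n$. Hence $s(\psi_{2n})\le Cr^n$. One more application, with both values of $h'$, shows that $\scp{\psi_{2n+1},\mu_{f+h}}$ and $\scp{\psi_{2n+1},\mu_f}$ are both within $Cr^n$ of $\bar\psi_{2n}$. The first number equals $\scp{\psi_0,\mu_{f+h}}$ by invariance. The second equals $\scp{\cP'_T\psi_0,\mu_f}$. Now \eqref{eq:girsanov} with $h'=0$ proves \eqref{eq:stationary}.

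\emph{Step 2: polynomial approximation.} Fix $m\ge2$ and let $\|\varphi\|_{\cO_\alpha}\le1$. Apply \eqref{eq:stationary} with $n=(p+1)m$ to the function $\varphi_\varepsilon$ of Lemma~\ref{lem:obs}(a), where $\varepsilon=r^m$. Replacing $\varphi_\varepsilon$ by $\varphi$ costs $O(r^m)$, by Lemma~\ref{lem:apriori}(b). By \eqref{eq:rho}, so does dropping the terms $\rho_k$ with $k\ge2m$. Put $P_{r,k}(h)\varphi=\mathbf E[\varphi(X_T)\rho_k(h)]$. We have shown that
\begin{equation}\label{eq:poly}
\sup_{\|h\|_\cB\le r}\Big\|\mu_{f+h}-\sum_{k<2m}P_{r,k}(h)\Big\|_{\cO_\alpha^*}\le Cr^m .
\end{equation}

\emph{Step 3: the Taylor expansion.} If a polynomial of bounded degree is bounded on a ball centred at $0$, then so are its homogeneous parts, up to a constant factor. This is seen by restricting to lines. Comparing \eqref{eq:poly} at $r$ and at $r'\in[r/2,r]$ therefore gives
\[
\|P_{r,k}-P_{r',k}\|\le Cr^{m-k},
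\]
the norm being the supremum over the unit ball of $\cB$. We sum over dyadic scales. For $k<m$, the polynomial $P_{r,k}$ converges as $r\to0$ to a limit $\cR_k$, with error $O(r^{m-k})$. For $k\ge m$ we get $\|P_{r,k}\|\le Cr^{m-k}\log(1/r)$. Taking $r=\|h\|_\cB$ in \eqref{eq:poly},
\[
\mu_{f+h}=\sum_{k<m}\cR_k(h)+O\big(\|h\|_\cB^m\log(1/\|h\|_\cB)\big),\qquad\cR_0=\mu_f .
\]
Such an expansion is unique, so $\cR_k$ does not depend on $m$. The choice $m=n+2$ gives \eqref{eq:taylor}.

\emph{Step 4: smoothness.} All constants depend on $f$ only through Assumption~M and through bounds on $|f|$ and $\|f\|_\omega$. Under the uniform hypothesis, \eqref{eq:taylor} thus holds uniformly at all base points $f'$ near $f$ in $f+\cB$. Compare the expansions of order $k+1$ of $\mu_{f'+h+u}$ at $f'$ and at $f'+h$, for $\|u\|_\cB\le\|h\|_\cB$, and take the part of degree $k$ in $u$. This gives
\[
\cR_k^{f'+h}(u)=\cR_k^{f'}(u)+(k+1)\,\tilde\cR_{k+1}^{f'}(h,u,\dots,u)+O(\|h\|_\cB^2\|u\|_\cB^k),
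\]
where the tilde denotes the associated symmetric multilinear map. So $f'\mapsto\cR_k^{f'}$ is differentiable, with derivative given by $\cR_{k+1}^{f'}$. Induction on $k$ finishes the proof.
\end{proof}

The proof also provides a response formula in terms of the unperturbed dynamics alone:
\begin{equation}\label{eq:formula}
\frac{d}{da}\scp{\varphi,\mu_{f+ag}}\Big|_{a=0}=\lim_{r\to0}\mathbf E\big[\varphi(X_T)\,\rho_1(g)\big]\qquad(g\in\cB,\ \varphi\in\cO_\alpha).
\end{equation}
Here $T$ and $\rho_1$ depend on $r$ as in Step~2, and the error is $O(r^{m-1})$. No derivative of $\varphi$ appears.

\subsection{Fractional response}
We now show that the regularity of the perturbation in (E) cannot be relaxed by much. Neither Assumption~M nor Assumption~B is needed. Let $C^\alpha_{-1}$ be the Banach space of bounded functions on $\cH$ that are $\alpha$--H\"older for $\|\cdot\|_{-1}$.

\begin{theorem}\label{thm:sharp}
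Suppose that Assumption~D holds and that the data are $\omega$--regular for $\omega(u)=\tau_0u$, with some $\tau_0>0$. Let $g\in\cH$ not be real analytic, and choose invariant measures $\mu_{f+ag}$ for $|a|\le1$. For every $\alpha\in(0,1)$ there is $\varphi\in C^\alpha_{-1}$ such that
\[
\limsup_{a\downarrow0}\ a^{-\alpha'}\big|\scp{\varphi,\mu_{f+ag}-\mu_f}\big|=\infty\qquad\text{for all }\alpha'>\alpha .
\]
\end{theorem}

\begin{proof}
The Banach--Steinhaus theorem, applied for countably many $\alpha'$, reduces the claim to the following one. If $\alpha'>\alpha$ and
\begin{equation}\label{eq:hyp}
|\scp{\varphi,\mu_{f+ag}-\mu_f}|\le C_1a^{\alpha'}\|\varphi\|_{C^\alpha_{-1}}\qquad\text{for all $\varphi$ and all small }a>0,
\end{equation}
then $g$ is analytic.

Let $X_0$ have law $\mu_{f+ag}$. Let $X$ and $Y$ start from $X_0$ and be driven by the same noise, with forcings $f+ag$ and $f$ respectively. Choose $A\ge1+\|f\|_{\tau_0|\cdot|}+\|g\|_0$ so large that, for every $a\in[0,1]$, the event
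\[
\Omega_a=\Big\{|X_0|\le A,\ \sup_{s\le1}\|z_s\|_{\tau_0|\cdot|}\le A\Big\}
\]
has probability at least $3/4$. Fix a small $t\le t_A$, depending only on $A$, and put $\tau=\min(t,\tau_0)$. By Lemma~\ref{lem:smooth}, on $\Omega_a$ we have
\[
Y_t\in\cK:=\{x:\|x\|_{\tau|\cdot|}\le CA\}.
\]
The case $a=0$ shows that $\mu_f(\cK)\ge3/4$. For a large integer $N$ we now take
\[
a=e^{-\tau N/4},\qquad\omega(u)=\tfrac\tau4\min(u,N).
\]
Then $\omega_t=\omega$, $e^\omega\le1/a$ and $\|f+ag\|_\omega\le A$.

\emph{The perturbation is visible in $X_t-Y_t$.} On $\Omega_a$, Lemma~\ref{lem:smooth} bounds $\|X_s\|_{\omega_s}$ and $\|Y_s\|_{\omega_s}$ by $CA$ for $s\le t$. Put $w=X-Y$ and $\Phi_s=\int_0^se^{u\nu\Delta}du$. Then
\begin{equation}\label{eq:mild}
w_s=a\Phi_sg+\int_0^se^{(s-u)\nu\Delta}\big(Lw+B(w,X)+B(Y,w)\big)du .
\end{equation}
By \eqref{eq:bilin}, the $\|\cdot\|_{\omega_s}$ norm of the integral is at most $CAt^{1/4}\sup_{u\le t}\|w_u\|_{\omega_u}$. We choose $t$ so that $CAt^{1/4}\le1/4$. As $\|\Phi_sg\|_{\omega_s}$ increases with $s$, we get $\sup_{u\le t}\|w_u\|_{\omega_u}\le\frac43a\|\Phi_tg\|_\omega$. Therefore
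\begin{equation}\label{eq:lower}
\|w_t\|_\omega\ge\tfrac23a\|\Phi_tg\|_\omega\ge\tfrac23\|\Pi_N^\perp\Phi_tg\|_0 .
\end{equation}
The same argument without weight gives $\sup_{s\le t}\|w_s\|_0\le Ca$. Insert this in \eqref{eq:mild} and use $\|e^{u\nu\Delta}B(x,x')\|_{1/4}\le Cu^{-7/8}\|x\|_0\|x'\|_0$. We obtain $\|w_t\|_{1/4}\le Ca$.

\emph{By \eqref{eq:hyp}, $X_t$ is close to $\cK$.} Let $\mathrm{dist}$ refer to $\|\cdot\|_{-1}$. Put $\varepsilon=(8C_1a^{\alpha'})^{1/\alpha}$ and $\varphi=(\varepsilon-\mathrm{dist}(\cdot,\cK))_+^\alpha$. For large $N$, this function has norm at most $2$. Hence
\[
\varepsilon^\alpha\,\mu_{f+ag}\big(\mathrm{dist}(\cdot,\cK)<\varepsilon\big)\ge\scp{\varphi,\mu_{f+ag}}\ge\tfrac34\varepsilon^\alpha-2C_1a^{\alpha'}=\tfrac12\varepsilon^\alpha .
\]
Since $X_t$ has law $\mu_{f+ag}$, there is an outcome in $\Omega_a$ with $\mathrm{dist}(X_t,\cK)<\varepsilon$. For this outcome, with $\vartheta=\min(1,\alpha'/\alpha-1)$,
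\[
\|\Pi_{N/2}^\perp w_t\|_{-1}\le\varepsilon+Ce^{-\tau N/2}\le Ca^{1+\vartheta}.
\]
Interpolation with the $H^{1/4}$ bound gives $\|\Pi_{N/2}^\perp w_t\|_0\le Ca^{1+\vartheta/5}$. Thus
\[
\|w_t\|_\omega\le a^{-1/2}\|w_t\|_0+a^{-1}\|\Pi_{N/2}^\perp w_t\|_0\le Ca^{\vartheta/5}.
\]
With \eqref{eq:lower} we find $\|\Pi_N^\perp\Phi_tg\|_0\le Ce^{-\vartheta\tau N/20}$ for all large $N$. The symbol of $\Phi_t$ is bounded below by a multiple of $|k|^{-2}$. So $\hat g_k$ decays exponentially, and $g$ is analytic.
\end{proof}

\section{Stochastic Navier--Stokes equations}\label{sec:NS}
\subsection{Mathematical set up}
In vorticity form, the equations are \eqref{eq:spde} with $\mathsf m=1$, $K=\Delta^{-1}$ and $L=0$. Assumption~D holds for the $L^2$ product, and $\|\cdot\|_{-1}$ is the $L^2$ norm of the velocity.

We verify Assumption~B in a form that also covers the next section. Let $\be_k$ be the Fourier mode with wave vector $k$, placed in the first component.

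\begin{lemma}\label{lem:brackets}
Suppose the first component of $K\be_k$ is $-\mathsf a(|k|^2)$ times that of $\be_k$, where $\mathsf a$ is strictly decreasing. Suppose that the span of the $\sigma_i$ contains the real and imaginary parts of $\be_{(1,0)}$ and $\be_{(1,1)}$. Then Assumption~B holds, with $\cY$ the space of functions in $\cH$ whose other components vanish.
\end{lemma}
\begin{proof}
We complexify, and take real parts at the end. Suppose $\be_l=V_y$ and $\be_k=V_{y'}$. If $|k+l|\le N$, then \eqref{eq:rep} gives
\[
-V_{\lambda(y)e_0y'}=[\be_l,[\be_k,F]]=B(\be_k,\be_l)+B(\be_l,\be_k)=\big(\mathsf a(|l|^2)-\mathsf a(|k|^2)\big)(k^\perp\cdot l)\,\be_{k+l}.
\]
So we can pass from $k$ to $k+l$ whenever $k$ and $l$ are not parallel and have different lengths. By conjugation, $-k$ is available together with $k$. From $(1,0)$ and $(1,1)$ we reach in turn $(0,1)$, $(2,1)$, $(2,0)$, $(2,-1)$ and $(1,-1)$.

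Starting from $(\pm1,\pm1)$, unit steps $l$ directed away from the axes reach every $k$ off the axes. One further unit step reaches the remaining points on the axes. Thus $k$ is reached in $O(|k|)$ steps, through wave vectors of length $O(|k|)$. At each of these steps the scalar factor has modulus at least $\mathsf a(1)-\mathsf a(2)>0$. Hence the length of $y'$ increases by a bounded amount and $|y'|_1$ by a bounded factor. Define $y(h)$ by linearity from the modes with $|k|\le j$.
\end{proof}

For the Navier--Stokes equations $\mathsf a(u)=1/u$, and $\cY=\cH$.

\subsection{Mixing}
Assumption~M is known in the following two situations.
\begin{itemize}
\item[(H)] The noise is translation invariant and acts on a finite symmetric set $\mathcal Z$ of wave vectors. This set generates $\mathbb Z^2$ and contains two vectors of different lengths, and $f$ lies in the span of the forced modes. By \cite[Theorem 1.4]{HM08}, for small $\eta'$ the map $\varphi\mapsto\cP_t^f\varphi-\scp{\varphi,\mu_f}$ has norm at most $Ce^{-\gamma t}$ for the norm $\sup_xe^{-\eta'|x|^2}(|\varphi(x)|+\|D\varphi(x)\|)$. Approximating Lipschitz functions by smooth cylinder functions gives Assumption~M at $f$.
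\item[(L)] The covariance $Q$ is invertible on the first $n_0$ Fourier modes, with $n_0$ large in terms of $\nu$, the trace of $Q$ and a bound on $f$. By \cite{BKS} and \cite[Theorem 3.3 and Section 4.2]{CKB}, the Wasserstein distance for $\tilde d$ between the transition probability from $x$ and $\mu_f$ is at most $C(1+\|x\|^2)e^{-\gamma t}$ for large $t$. The constants depend on $f$ only through that bound. So Assumption~M holds uniformly near $f$.
\end{itemize}

\subsection{Linear and fractional response}
\begin{theorem}\label{thm:NS}
Suppose that the noise acts on the four real modes with wave vectors $\pm(1,0)$, $\pm(1,1)$, and that (H) or (L) holds. Let $\mu_a$ be an invariant measure for the forcing $f+ag$.
\begin{enumerate}
\item Suppose that $f$ and the noise are smooth and $g$ is a trigonometric polynomial, or that they are Gevrey regular and $|\hat g_k|=O(e^{-A|k|\log|k|})$ for every $A$. Let $\varphi\in\cO_\alpha$ for some $\alpha\in(0,1)$; in particular, $\varphi$ may be any element of $\Cd$. Then $a\mapsto\scp{\varphi,\mu_a}$ has a Taylor expansion of every order at $0$, with derivative \eqref{eq:formula}. Under (L) it is $C^\infty$ near $0$.
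\item Suppose that $f$ and the noise are analytic and $g\in\cH$ is not. Let $\alpha$ be the exponent in $\tilde d$. Then there is $\varphi\in\Cd$ for which $a\mapsto\scp{\varphi,\mu_a}$ is not $\alpha'$--H\"older at $0$ for any $\alpha'>\alpha$.
\end{enumerate}
\end{theorem}
\begin{proof}
The function $g$ in the first part belongs to a space $\cB$ of type (P) or (E). So that part follows from Lemma~\ref{lem:brackets} and Theorem~\ref{thm:smooth}. The second part follows from Theorem~\ref{thm:sharp}, since $C^\alpha_{-1}\subset\Cd$.
\end{proof}

The second part shows that the exponent in \cite[Theorem 4.2]{CKB} is optimal for forcings that depend linearly on the parameter.

\section{Stochastic two--layer quasi--geostrophic model}\label{sec:QG}
\subsection{Mathematical set up}
The potential vorticity $q=(q_1,q_2)$ and the streamfunction $\psi=(\psi_1,\psi_2)$ satisfy
\begin{equation}\label{eq:QG}
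\begin{aligned}
dq_1+(\nabla^\perp\psi_1\cdot\nabla q_1+\beta\partial_1\psi_1)\,dt&=(\nu\Delta^2\psi_1+f)\,dt+dW,\\
\partial_tq_2+\nabla^\perp\psi_2\cdot\nabla q_2+\beta\partial_1\psi_2&=\nu\Delta^2\psi_2-r_b\Delta\psi_2,
\end{aligned}
\end{equation}
with
\[
q=(\Delta+\mathsf M)\psi,\qquad\mathsf M=\begin{pmatrix}-F_1&F_1\\F_2&-F_2\end{pmatrix}.
\]
Here $r_b\ge0$ is the bottom friction, $F_1,F_2>0$, and the layer depths satisfy $d_1F_1=d_2F_2$. This is \eqref{eq:spde} with $\mathsf m=2$ and
\[
K=(\Delta+\mathsf M)^{-1},\qquad Lq=-\nu\Delta\mathsf M\psi-\beta\partial_1\psi-(0,r_b\Delta\psi_2).
\]
The operator $L$ is bounded on $\cH$.

To check Assumption~D, let $(\cdot,\cdot)_0$ be the $L^2$ product with the layers weighted by $d_1$ and $d_2$. The matrix $\mathsf M$ is symmetric and nonpositive for it. Hence $(q,q')_E=-(Kq,q')_0$ is a scalar product, and its norm, the energy norm, is equivalent to $\|\cdot\|_{-1}$. The term $B(q,q)$ is orthogonal to $q$ for both products. Moreover
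\begin{align*}
(\nu\Delta q+Lq,q)_E&=-\nu(\Delta\psi,\Delta\psi)_0-r_bd_2\|\nabla\psi_2\|_0^2\le-c\|q\|_0^2,\\
(\nu\Delta q+Lq,q)_0&\le-c\|q\|_1^2+C\|q\|_0^2 .
\end{align*}
So Assumption~D holds for $(\cdot,\cdot)_0+C'(\cdot,\cdot)_E$ when $C'$ is large.

Inverting $\Delta+\mathsf M$ shows that Lemma~\ref{lem:brackets} applies with
\[
\mathsf a(u)=\frac{u+F_2}{u(u+F_1+F_2)}=\frac1{F_1+F_2}\Big(\frac{F_2}u+\frac{F_1}{u+F_1+F_2}\Big),
\]
which is strictly decreasing. The space $\cY$ consists of all forcings of the top layer.

\subsection{Mixing}
Suppose that $r_b$ exceeds the threshold of \cite[Section 5.2]{CKB}, which depends on $\nu$, $Q$ and a bound on $f$. Suppose also that $Q$ is invertible on sufficiently many low modes of the top layer. Then \cite{CBK} and \cite[Theorem 3.3]{CKB} give the same Wasserstein estimate as in (L), uniformly near $f$. Hence Assumption~M holds uniformly near $f$. These two conditions are used for nothing else.

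\subsection{Linear and fractional response}
\begin{theorem}\label{thm:QG}
Consider \eqref{eq:QG} under the two conditions just stated, and suppose the forced modes include $\pm(1,0)$ and $\pm(1,1)$. Let $\mu_a$ be the invariant measure for the top--layer forcing $f+ag$.
\begin{enumerate}
\item The map $a\mapsto\scp{\varphi,\mu_a}$ is $C^\infty$ near $0$ for every $\alpha\in(0,1)$ and $\varphi\in\cO_\alpha$, and in particular for every $\varphi\in\Cd$, in each of the following cases:
\begin{itemize}
\item $g$ lies in the range of $Q^{1/2}$;
\item $f$ and the noise are smooth, and $g$ is a trigonometric polynomial;
\item $f$ and the noise are Gevrey regular, and $|\hat g_k|=O(e^{-A|k|\log|k|})$ for every $A$.
\end{itemize}
Its derivative at $0$ is given by \eqref{eq:formula}.
\item If $f$ and the noise are analytic and $g\in L^2$ is not, the conclusion of Theorem~\ref{thm:NS}(2) holds.
\end{enumerate}
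\end{theorem}
\begin{proof}
We have verified Assumptions D, B and M. Apply Theorem~\ref{thm:smooth} in the cases (C), (P) and (E), and then Theorem~\ref{thm:sharp}.
\end{proof}

The first case covers the directions of \cite[Theorem 5.4]{CKB}, now with response of all orders. The other two require no relation between $g$ and $Q$. The second part shows that the exponent in \cite[Theorem 5.5]{CKB} is optimal for linear parametrisations.

\end{document}
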